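\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}


\begin{document}
\title[Planar insulators with a mobility gap]{Frame generators and the classification of planar insulators with a mobility gap}
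\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar insulator with a mobility gap is described by a projection on $\ell^2(\Z^2;\C^m)$ whose entries decay away from the diagonal, but not uniformly in space. Its Hall conductance, or its Kane--Mele index in the presence of time reversal symmetry, does not change under continuous deformations. We prove that there is no other invariant: two such projections are homotopic if and only if their indices agree. This holds for ergodic and for deterministic systems, and no bands have to be added. We also show that the index vanishes exactly when there is a rapidly decaying Wannier basis. The proofs use linear combinations of frame generators whose Gramian has uniform bounds.
\end{abstract}

\maketitle

\section{Introduction}

An {\it insulator} on the lattice $\Z^2$ is described by its Fermi projection $P$, an orthogonal projection whose entries $P(x,y)$ decay with $|x-y|$. To such a projection one attaches an {\it index}. Without symmetries it is an integer, the Hall conductance. For fermionic time reversal symmetry it is the Kane--Mele index, which lies in $\Z/2$. The classification of topological phases predicts that, for disordered systems in the plane, the index determines the phase (see \cite{Kit09, PS16}).

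When the Fermi energy lies in a spectral gap, the decay of $P$ is uniform in space. The plateaux of the quantum Hall effect, however, come from a {\it mobility gap}, that is, an interval of the spectrum filled with localized states. In this regime $P$ is only known to decay on average over the disorder \cite{AG98}, or with constants that deteriorate at infinity \cite{EGS05}. The index is still well defined and stable under deformations \cite{BES94, AG98, Sch15, KK16, PS16, Sha20}. We study the converse question: if two insulators with a mobility gap have the same index, can one be deformed into the other through insulators of the same kind? To our knowledge this has remained open; see \cite{Sha20, CS26} for discussions of the classification problem in this regime.

For systems with a spectral gap much more is known. Their stable classification is given by the $K$-theory of $C^*$-algebras \cite{PS16}, and Chung and Shapiro \cite{CS26} determined the path components in all dimensions, for a qualitative notion of locality. A related question is the existence of a {\it Wannier basis}, a localized orthonormal basis of the range of $P$. For periodic systems the index is the only obstruction \cite{MPPT18, FMP16}. Without periodicity, the vanishing of the Hall conductance is necessary \cite{MMP23, LuS24}, and Bols \cite{Bol26} recently proved that it is sufficient for gapped projections on the lattice. These results do not settle our question. A projection that decays only on average need not be a norm limit of operators of finite range. Moreover, the deformation has to keep the quantitative decay and, for random systems, the covariance under translations.

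In this paper we give an affirmative answer in the three Wigner--Dyson classes A, AI and AII (Theorem \ref{thm-class}). We treat both the ergodic and the deterministic description of a mobility gap, with decay faster than every power. We also prove that an insulator has index zero if and only if it has a Wannier basis with this decay (Theorem \ref{thm-wannier}). The basis respects the time reversal symmetry. In the ergodic case it is covariant, and the index already vanishes if some covariant Wannier basis has finite mean spread. This extends the dichotomy of \cite{MPPT18}, with the same threshold, to strong disorder.

One step of our proof (Proposition \ref{prop-gramian}) parallels an idea of Cabrelli, Mosquera and Paternostro \cite{CMP14}. They observed that taking linear combinations of frame generators conjugates the Gramian, and that the frame property survives exactly when an angle is bounded below uniformly over the fibers. They also showed that every choice of constant coefficients may fail. Here the frame consists of the columns of $P$, and the fibers are the configurations of the disorder. We let the coefficients depend on the fiber, and we combine more generators in the places where $P$ decays slowly. The resulting Gramian has uniform bounds, and these take over the role of the spectral gap.

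To find the coefficients we adapt the method of Friis and R{\o}rdam \cite{FR96} for almost commuting matrices to a length scale that varies from place to place. Its use in the presence of time reversal is due to Loring and S{\o}rensen \cite{LS16}, and the link between almost commuting matrices and Wannier functions to Hastings and Loring \cite{HL10}.

Section \ref{preliminaries} contains the definitions and the basic properties of the index. In Section \ref{gramians} we construct the linear combinations. The main results are stated and proved in Section \ref{results}.

\section{Preliminaries}\label{preliminaries}

Let $\Hi_m=\ell^2(\Z^2;\C^m)$. The entries $T(x,y)$ of an operator $T\colon\Hi_k\to\Hi_m$ are $m\times k$ matrices, and $|T(x,y)|$ is their Hilbert--Schmidt norm. We put $\jp{x}=1+|x|$, identify $\R^2$ with $\C$, and let scalar functions act by multiplication. We work in two settings at the same time.

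\begin{definition}
\begin{enumerate}
\item[(D)] In the {\it deterministic setting}, an operator is any bounded operator, and for $s\geq0$
$$\|T\|_s=\sup_{x,y}\,\jp{y}^{-1}\jp{x-y}^s\,|T(x,y)|.$$
\item[(R)] In the {\it random setting} we fix a free, ergodic, measure preserving action $\theta$ of $\Z^2$ on a standard probability space $\Omega$. We also fix $b\in\R$ and put $(S_a\psi)(x)=e^{ib(a_1x_2-a_2x_1)}\psi(x-a)$. An operator is an essentially bounded measurable family $T=(T_\omega)$ which is {\it covariant}, i.e. $T_{\theta_a\omega}=S_aT_\omega S_a^*$. Its norm $\|T\|$ is the essential supremum of $\|T_\omega\|$, and
$$\|T\|_s^2=\sum_x\jp{x}^{2s}\,\Ex|T(x,0)|^2.$$
\end{enumerate}
In both settings $\Sm$ denotes the class of operators with $\|T\|_s<\infty$ for all $s$.
\end{definition}

In (D) the class $\Sm$ does not change if $\jp{y}^{-1}$ is replaced by $\jp{y}^{-\nu}$ with any $\nu>0$, because the entries of $T$ are bounded. In (R) stationarity gives $\|T^*\|_0=\|T\|_0$, and hence $\|T'TT''\|_0\le\|T'\|\|T\|_0\|T''\|$.

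In (R) all statements hold almost surely, and the sets and partitions that we construct depend covariantly on $\omega$. We will have to make a choice, such as a basis of a finite dimensional space, for each block of a partition of $\Z^2$ into finite sets. We make it measurably for the block whose lexicographically first point is the origin, and extend it by covariance.

\begin{definition}
In {\it class} AI, $\Theta$ is complex conjugation on $\C^m$. In {\it class} AII, $m$ is even and $\Theta(z_1,z_2,\dots)=(-\bar z_2,\bar z_1,\dots)$. In both classes $b=0$, and $\Theta$ acts on $\Hi_m$ site by site. We call $T$ {\it real} if $\Theta T\Theta^{-1}=T$, and {\it self-dual} if $\Theta T\Theta^{-1}=T^*$. In {\it class} A there is no $\Theta$, and every condition that involves it is void.

An {\it insulator} is a real orthogonal projection $P\in\Sm$. Two insulators on $\Hi_m$ are {\it homotopic}, written $P\simeq Q$, if they are joined by a path of insulators on $\Hi_m$ that is continuous for every $\|\cdot\|_s$.
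\end{definition}

The operator norm would not be suitable here. Two different Fermi projections of the same Hamiltonian are at distance one, however close their Fermi energies are.

We call a family {\it bounded} if it is bounded for $\|\cdot\|$ and for every $\|\cdot\|_s$. Since $\|T\|_s^2\le\|T\|_0\|T\|_{2s}$, a bounded path is continuous as soon as it is continuous for $\|\cdot\|_0$. In (D) it is enough that each entry be continuous.

\begin{lemma}\label{lem-algebra}
The class $\Sm$ is closed under sums, products and adjoints. Multiplication by a fixed element of $\Sm$ preserves bounded continuous paths. Moreover, there is $\varepsilon_0\in(0,\frac18]$ such that:
\begin{enumerate}
\item If $B\in\Sm$ and $\|B\|\le4\varepsilon_0$, then $(1-B)^{-1/2}\in\Sm$.
\item If $h=h^*\in\Sm$ is real and $\|h-h^2\|\le\varepsilon_0$, then $[h]:=1_{(1/2,\infty)}(h)$ is an insulator.
\item Insulators with $\|P-Q\|\le\varepsilon_0$ are homotopic.
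\end{enumerate}
\end{lemma}

\begin{proof}
Sums and adjoints are clear. Fix a smooth $0\le\varphi\le1$ which equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. Given $R>0$, let $T'(x,y)=\varphi((x-y)/R)\,T(x,y)$. Fourier inversion gives $\|T'\|\le c\|T\|$, where $c=\|\widehat\varphi\|_{L^1}\geq1$. We claim that, for contractions $T_1,\dots,T_j$ taken from a bounded family,
\begin{equation}\label{eq-product}
\|T_1\cdots T_j\|_s\le C_s\,j^{s+3}c^j .
\end{equation}
The entries of $T_1'\cdots T_j'$ vanish for $|x-y|>2jR$, and
$$T_1\cdots T_j-T_1'\cdots T_j'=\sum_iT_1\cdots T_{i-1}(T_i-T_i')T_{i+1}'\cdots T_j'.$$
In (R) this sum has $\|\cdot\|_0$ at most $C_rjc^jR^{-r}$ for every $r$. Taking $r=s+1$ and letting $2jR$ run over the powers of two gives \eqref{eq-product}. In (D) fix $x\ne y$ and take $R=|x-y|/(3j)$. Column $y$ of $T'_{i+1}\cdots T'_j$ is supported in the ball of radius $|x-y|$ around $y$. On that ball $T_i-T_i'$ has Hilbert--Schmidt norm at most $C_r\jp{y}\jp{x-y}^2R^{-r}$. Taking $r=s+2$ gives \eqref{eq-product}.

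The assertions on products and paths follow. With $\varepsilon_0=1/(8c)$, the binomial series and \eqref{eq-product} give (1), uniformly on bounded families. Then (2) follows from
$$[h]=\tfrac12+(h-\tfrac12)\big(1-4(h-h^2)\big)^{-1/2}.$$
For (3) put $h_t=(1-t)P+tQ$. Then $h_t-h_t^2=t(1-t)(P-Q)^2$, and the path $[h_t]$ is bounded and norm continuous.
\end{proof}

Let $F$ be a self-dual Fredholm operator on a $\Theta$-invariant closed subspace. We define $\ind F$ as the Fredholm index in class A, as $0$ in class AI, and as $\dim\Ker F$ modulo $2$ in class AII. It is constant along norm continuous paths of such operators \cite{AS69, Sch15}, and hence invariant under compact self-dual perturbations.

\begin{lemma}\label{lem-polar}
In class AII the nonzero eigenvalues of $F^*F$ have even or infinite multiplicity. In every class, if $\ind F=0$, then $F=U|F|=|F^*|U$ for a self-dual unitary $U$.
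\end{lemma}

\begin{proof}
Class A is standard. Otherwise let $F=W|F|$ be the polar decomposition. By its uniqueness $\Theta W\Theta^{-1}=W^*$. Thus $\Theta W$ is an antiunitary with square $\Theta^2$ on each eigenspace of $F^*F$ with nonzero eigenvalue, which proves the first assertion. If $\ind F=0$, there is an antiunitary $C$ on $\Ker F$ with $C^2=\Theta^2$. Since $\Theta\Ker F=\Ker F^*$, we can take $U=W$ on $(\Ker F)^\perp$ and $U=\Theta C$ on $\Ker F$.
\end{proof}

Let $u(x)=x/|x|$ and $u(0)=1$. The {\it index} $\ind P$ of an insulator is the index of $PuP$ on $\Ran P$. In class A it is the Hall conductance, up to normalization \cite{BES94, AG98}, and in class AII it is the Kane--Mele index \cite{Sch15, KK16}. The next result is essentially known. We prove it for the topologies used here.

\begin{proposition}\label{prop-index}
If $T\in\Sm$, then $[u,T]$ is compact. The index of an insulator is well defined and does not depend on $\omega$. It is additive on orthogonal sums and invariant under homotopy.
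\end{proposition}

\begin{proof}
Write $[u,T]=\sum_aC_a$, where $C_a$ keeps the entries with $x-y=a$. Since $|u(x)-u(y)|\le C|x-y|/\jp{y}$, each $C_a$ is compact and
$$\|C_a\|\le C\jp{a}\sup_y\,\jp{y}^{-1}|T(y+a,y)|.$$
In (D) we get $\sum_a\|C_a\|\le C\|T\|_5$. In (R) we bound the supremum by the $\ell^3$ norm and get $\Ex\sum_a\|C_a\|\le C\|T\|^{1/3}\|T\|_5^{2/3}$. So $[u,T]$ is compact. It follows that $PuP$ is Fredholm and that the index is additive. Translating $u$ is a compact perturbation, so the index does not depend on $\omega$, by ergodicity.

Now let $P_j\to P$ for every $\|\cdot\|_s$. Along a subsequence, almost surely, $P_j\to P$ strongly and $[u,P_j]\to[u,P]$ in norm. Put $F=PuP+1-P$ and define $F_j$ likewise. We have $1-F^*F=|[u,P]P|^2$ with $[u,P]$ compact. Hence $F_j^*F_j\to F^*F$ in norm, and similarly $F_jF_j^*\to FF^*$. Choose $\delta\in(0,1)$ so that $F^*F$ has no spectrum in $(0,\delta]$. The numbers of eigenvalues of $F_j^*F_j$ and of $F_jF_j^*$ in $[0,\delta]$ then converge to those for $F$. In class A the index is their difference. In class AII it is the parity of the first, by Lemma \ref{lem-polar}. So the index is locally constant.
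\end{proof}

\section{Gramians of local linear combinations}\label{gramians}

The columns of an insulator $P$ form a Parseval frame for $\Ran P$, whose Gramian is $P$ itself. The columns of $PA$ are linear combinations of them and, as in \cite{CMP14}, their Gramian is the conjugation $A^*PA$. The second hypothesis below gives the angle condition of \cite{CMP14}: it keeps $\Ker A^*$ away from $\Ran P$, uniformly in $\omega$. The first one allows us to orthonormalize without losing decay.

\begin{proposition}\label{prop-gramian}
Let $P$ and $E$ be insulators on $\Hi_m$ and $\Hi_k$. Let $A\colon\Hi_k\to\Hi_m$ be a real element of $\Sm$ with $A=AE$. Suppose that
$$\|A^*PA-E\|\le\varepsilon_0\quad\text{and}\quad\|PAA^*P-P\|<1.$$
Then there is a real $V\in\Sm$ with $V^*V=E$ and $VV^*=P$.
\end{proposition}

\begin{proof}
Put $B=E-A^*PA$ and $V=PA(1-B)^{-1/2}$. By Lemma \ref{lem-algebra}, $V\in\Sm$. Since $B=EBE$, we have $V^*V=E$. Finally $\Ran V=\Ran PA=\Ran P$, because $PAA^*P$ is invertible on $\Ran P$.
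\end{proof}

Our matrices $A$ will be built from finite blocks of unbounded size.

\begin{definition}
A function $L\geq0$ on $\Z^2$ is {\it tame} if, in (D), $L(x)\le C_\varepsilon\jp{x}^\varepsilon$ for all $\varepsilon>0$, and if, in (R), it is covariant and all moments of $L(0)$ are finite. A partition of $\Z^2$ into finite {\it blocks} is tame if the diameter of the block of $x$ is a tame function of $x$. A {\it block operator} has no entries between different blocks.
\end{definition}

For a fixed tame partition, the block contractions form a bounded family in $\Sm$.

\begin{lemma}\label{lem-empty}
Let $E$ and $G$ be real block projections for a tame partition. Suppose that $EG=0$ and that $G$ is not the identity on any block. Then $E\simeq0$ through insulators orthogonal to $G$.
\end{lemma}

\begin{proof}
In (R) the space $\Omega$ has no atoms, so it carries a variable $\xi$ uniformly distributed on $(0,1)$. Give the label $\xi(\theta_{-x}\omega)$ to the block with first point $x$. Let $E_t$ be the part of $E$ in the blocks with label at most $t$. For each $t$, almost surely no label equals $t$. So the path $E_t$ is continuous, by dominated convergence.

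In (D) split the range of $1-G$ in each block into orthogonal minimal $\Theta$-invariant subspaces, each contained in $\Ran E$ or in $\Ker E$. We call them full and empty {\it slots}. Every block has a slot. The contents of two slots can be exchanged continuously by a real rotation. For a block $B$ let $r(B)=\max_{x\in B}|x|$, and choose an adjacent block $B^+$ with $r(B^+)>r(B)$.

Given a slot $s_0$ in $B$, pick slots $s_1,s_2,\dots$ in $B^+,B^{++},\dots$. Let $E'$ be the projection in which $s_0$ is empty, each $s_{i+1}$ has the content that $s_i$ has in $E$, and the other slots are unchanged. Starting from $E'$, exchange $s_0$ with $s_1$, then $s_1$ with $s_2$, and so on, in time intervals of length $2^{-i}$. This path converges entrywise to $E$. Its reverse empties $s_0$, and otherwise it only touches blocks with a larger value of $r$.

Now empty all slots in this way, block after block in order of nondecreasing $r$, again in time intervals of summable length. Each block is eventually empty and is not touched afterwards. So we obtain an entrywise continuous path from $E$ to $0$. It is bounded, because $B\cup B^+$ has diameter at most $C_\varepsilon\jp{y}^\varepsilon$ for every $y\in B\cup B^+$.
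\end{proof}

For the rest of this section we fix two insulators $P$ and $Q$ on $\Hi_m$. We construct partitions whose blocks are large where $P$ or $Q$ decays slowly.

\begin{lemma}\label{lem-scale}
For each integer $n\geq20$ there are a function $\rho\colon\R^2\to[n-1,\infty)$ and a triangulation of $\R^2$ such that:
\begin{enumerate}
\item $\rho$ is $\frac1{100}$-Lipschitz, it is tame on $\Z^2$, and for $x\in\Z^2$
$$\rho(x)\ge n\sum_y|x-y|\big(|P(x,y)|+|Q(x,y)|\big).$$
\item The angles of the triangles are bounded below, and the diameter of a triangle is comparable to the value of $\rho$ at any of its points, with absolute constants.
\item The vertices are coloured by $\Z/3$, and each triangle has all three colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(x)=1+\sum_y|x-y|(|P(x,y)|+|Q(x,y)|)$ and
$$\rho(z)=\sup_{x\in\Z^2}\big(nN(x)-|z-x|/100\big).$$
In (D), $N$ is tame because the weight $\jp{y}^{-\nu}$ can be used for every $\nu>0$, and it follows that $\rho$ is tame. In (R) the entries are bounded, so $\Ex|P(a,0)|^q\le C_q\Ex|P(a,0)|^2$ for $q\ge2$. Hence $N$ is tame by Minkowski's inequality. Moreover
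$$\Ex\,\rho(0)^q\le\sum_x\Ex\big[(nN(x))^q\,1_{\{|x|\le100nN(x)\}}\big]\le C\,\Ex\,(nN(0))^{q+2}<\infty.$$
This proves (1).

Let $X\subseteq\Z^2$ be a maximal set whose distinct points satisfy $|x-y|\geq\min\{\rho(x),\rho(y)\}$. In (R) it can be chosen covariantly, since the action is free and a locally finite Borel graph has a Borel maximal independent set \cite[Section 4]{KST99}. By maximality, each $z\in\R^2$ is within $1.1\rho(z)$ of $X$. So the Delaunay cells of $X$ tile the plane. A cell with circumcentre $z$ has circumradius at most $1.1\rho(z)$, and its vertices are at least $0.9\rho(z)$ apart. Triangulate each cell from its lexicographically first vertex. By the law of sines (2) holds. It still holds after one barycentric subdivision. We colour each new vertex by the dimension of the simplex of which it is the barycentre.
\end{proof}

Let $\beta_j$ be the piecewise affine function that equals $1$ at the vertices of colour $j$ and $0$ at the others. Assign each $x\in\Z^2$ to the triangle that contains $x+(t,t^2)$ for small $t>0$. For a nonempty $I\subseteq\Z/3$, let $\Pi_I$ be the partition in which two points are in the same block when their triangles have the same vertices with colours in $I$. These partitions are tame. The finest one, $\Pi=\Pi_{\Z/3}$, has one block for each triangle.

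We call a locally Lipschitz function $g$ on $\R^2$ {\it slow} if $|g|\le C$ and $|\nabla g|\le C/\rho$, with $C$ an absolute constant. The $\beta_j$ are slow. In what follows $O(1/n)$ denotes an operator of norm at most $C/n$.

\begin{lemma}\label{lem-slow}
If $g$ is slow, then $[g,P]=O(1/n)$. If in addition $g$ vanishes wherever $\prod_{j\in I}\beta_j$ does, then $gP=gP_I+O(1/n)$, where $P_I$ is the block diagonal part of $P$ for $\Pi_I$. The same holds for $Q$.
\end{lemma}

\begin{proof}
Let $M=\max\{\rho(x),\rho(y)\}$. The oscillation of $g$ on the segment $[x,y]$ is at most $C|x-y|/M$. Indeed, this is trivial if $|x-y|>M$, and otherwise $\rho\ge M/2$ on the segment. By Lemma \ref{lem-scale}(1), the row and column sums of $[g,P]$ are at most $C/n$, and Schur's test applies.

The set $\{\beta_j>0\}$ is the disjoint union of the open stars of the vertices of colour $j$. So, if $x$ and $y$ are in different blocks of $\Pi_I$, then $g$ has a zero on $[x,y]$. Hence $|g(x)|\le C|x-y|/M$, and Schur's test applies to $g(P-P_I)$.
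\end{proof}

It is convenient to let $n\to\infty$. Let $\Al$ be the $C^*$-algebra of norm bounded sequences $(T_n)$ of operators on $\Hi_m$, modulo those with $\|T_n\|\to0$. Let $\Bl_I\subseteq\Al$ consist of the classes of sequences in which $T_n$ is a block operator for the $n$-th partition $\Pi_I$. It is a $C^*$-subalgebra, and $\Bl_{I'}\subseteq\Bl_I$ if $I\subseteq I'$. We write $p$ for the class of the constant sequence $P$, and we use the same letter for a sequence of functions and its class. Lemma \ref{lem-slow} says that $gp=pg$ and, in the second case, that $gp\in\Bl_I$.

We say that $T$ is {\it supported on} $\Gamma\subseteq\Z^2$ if $T=1_\Gamma T1_\Gamma$.

\begin{proposition}\label{prop-three}
Suppose that $\ind P=0$. Then there are real projections $e_j\in\Bl_{\{j\}}$, $j\in\Z/3$, which are mutually orthogonal and satisfy $e_0+e_1+e_2=p$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$ and define
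$$w=\sum_j\beta_j\zeta^j,\qquad f=\frac{w}{\max\{|w|,1/10\}},\qquad g_I=\prod_{j\in I}\min\{1,4\beta_j\}.$$
These functions are slow, $g_Ip\in\Bl_I$, and $3\beta_j=1+2\operatorname{Re}(w\bar\zeta^j)$. We call $\{|w|<1/10\}$ the {\it core}. Outside the core $|f|=1$, and on the core $g_I=1$.

\smallskip
{\it Step 1: we correct $pf$ on the core so that it becomes unitary.}
For a triangle $\sigma$, extend $w|_\sigma$ to an affine map $w_\sigma$ of the plane, and put $f_\sigma=w_\sigma/\max\{|w_\sigma|,1/10\}$. If $z_\sigma$ is the barycentre of $\sigma$, then
$$|\nabla f_\sigma(z)|\le\frac{C}{\rho(z_\sigma)+|z-z_\sigma|}\le\frac{C}{\rho(z)},$$
so $f_\sigma$ is slow. Up to a function that vanishes at infinity, $f_\sigma(x)$ equals $Lx/|Lx|$ with $L\in GL_2(\R)$. This is a continuous function of $u(x)$, and $L$ can be deformed to the identity or to complex conjugation. So $F_\sigma=Pf_\sigma P$ is a self-dual Fredholm operator on $\Ran P$, of index $\pm\ind P=0$. Let $U_\sigma$ be the unitary on $\Ran P$ given by Lemma \ref{lem-polar}, extended by zero, and put
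$$K_\sigma=U_\sigma-F_\sigma=U_\sigma(1+|F_\sigma|)^{-1}(P-F_\sigma^*F_\sigma).$$
Let $\chi_\sigma$ be the indicator of the part of the core inside $\sigma$. We have $P-F_\sigma^*F_\sigma=P(1-|f_\sigma|^2)+O(1/n)$, and hence $K_\sigma(1-\chi_\sigma)=O(1/n)$. The same holds for $K_\sigma^*$. Therefore
\begin{equation}\label{eq-core}
K_\sigma=\chi_\sigma K_\sigma\chi_\sigma+O(1/n).
\end{equation}

Let $\kappa\in\Bl_{\Z/3}$ be the class of $\sum_\sigma\chi_\sigma K_\sigma\chi_\sigma$, and put $U=pf+\kappa$. This element is self-dual. Since $\kappa=g_{\Z/3}\kappa$, Lemma \ref{lem-slow} shows that $p\kappa$ is represented by the operator with blocks $1_\sigma P\chi_\sigma K_\sigma\chi_\sigma$. By \eqref{eq-core} and $PK_\sigma=K_\sigma$ we get $p\kappa=\kappa$. Likewise $\kappa p=\kappa$. Thus
$$U^*U-p=(|f|^2-1)p+\bar f\kappa+\kappa^*f+\kappa^*\kappa .$$
By Lemma \ref{lem-slow} and \eqref{eq-core}, the right hand side is represented by the operator with blocks
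$$1_\sigma\big((|f_\sigma|^2-1)P+\bar f_\sigma K_\sigma+K_\sigma^*f_\sigma+K_\sigma^*K_\sigma\big)1_\sigma=1_\sigma(U_\sigma^*U_\sigma-P)1_\sigma+O(1/n).$$
So $U^*U=p$, and in the same way $UU^*=p$. From now on, functions of $U$ are computed in $p\Al p$.

\smallskip
{\it Step 2: if $\phi\in C(\T)$ vanishes outside the arc $J_I=\{z\in\T:\operatorname{Re}(z\bar\zeta^j)\ge0\text{ for }j\in I\}$, then $\phi(U)\in\Bl_I$.}
Write $g=g_I$. Since $g\kappa=\kappa=\kappa g$, the function $g$ commutes with $U$, and $(1-g)U=p(1-g)f$. Hence $(1-g)q(U)=p(1-g)q(f)$ for every trigonometric polynomial $q$, and by approximation for $q=\phi$. But $g=1$ wherever $f\in J_I$. So $\phi(U)=g\phi(U)$.

If $q$ has degree at most $l$, with $l\geq1$, then $g^lq(U)\in\Bl_I$, because $g$, $gp$ and $gU=gpf+\kappa$ belong to $\Bl_I$. The claim follows from
$$\|\phi(U)-g^lq(U)\|=\|g^l(\phi-q)(U)\|\le\|\phi-q\|_\infty.$$

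\smallskip
{\it Step 3: we cut the circle.}
The three arcs $J_{\{j,j+1\}}$ are disjoint. Let $\lambda_j$ increase linearly from $0$ to $1$ along $J_{\{j,j+1\}}$, in the counterclockwise direction. Let $\phi_j\in C(\T)$ equal $e^{2\pi i\lambda_j}-1$ on this arc and $0$ elsewhere. By Step 2, $v_j=1+\phi_j(U)$ is a self-dual unitary in $\Bl_{\{j,j+1\}}$. Represent it by self-dual block operators. They are invertible for large $n$, and their polar factors are self-dual block unitaries that also represent $v_j$. Taking principal logarithms, we find a real $h_j=h_j^*\in\Bl_{\{j,j+1\}}$ with
$$v_j=e^{2\pi ih_j},\qquad\|h_j\|\le\tfrac12.$$

We have $h_j=\phi_j(U)\gamma(h_j)=\gamma(h_j)\phi_j(U)$, where $\gamma(t)=t/(e^{2\pi it}-1)$ is continuous on $[-\frac12,\frac12]$. Hence $ph_j=h_j$, and $h_ih_j=0$ for $i\neq j$. Moreover $z\phi_j(z)$ is a continuous function of $\phi_j(z)$, since $\phi_j$ is injective where it is not zero. So $U\phi_j(U)$ commutes with $h_j$, and
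$$Uh_j=U\phi_j(U)\gamma(h_j)=\gamma(h_j)\phi_j(U)U=h_jU.$$
Thus $U,h_0,h_1,h_2$ generate a commutative $C^*$-algebra with unit $p$.

Let $\psi_j\in C(\T)$ equal $\lambda_{j-1}$ on $J_{\{j-1,j\}}$, $1-\lambda_j$ on $J_{\{j,j+1\}}$, $1$ on the rest of $J_{\{j\}}$, and $0$ elsewhere. Define
$$e_j=\psi_j(U)+h_j-h_{j-1}.$$
These elements are real, they add up to $p$, and $e_j\in\Bl_{\{j\}}$ by Step 2. Evaluate them at a character, and let $z$ be the value of $U$. If $z\notin J_{\{j,j+1\}}$, then $h_j$ takes the value $0$. If $z\in J_{\{j,j+1\}}$, then $\lambda_j(z)-h_j$ takes an integer value in $[-\frac12,\frac32]$. So each $e_j$ takes only the values $0$ and $1$, which completes the proof.
\end{proof}

The last result of this section moves insulators of any index onto a thin set. It will allow us to avoid adding bands.

\begin{proposition}\label{prop-thin}
There are a tame partition, a set $\Gamma$ with $0<\#(\Gamma\cap B)\le\#B/9$ for every block $B$, and insulators $P'\simeq P$ and $Q'\simeq Q$ supported on $\Gamma$.
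\end{proposition}

\begin{proof}
We use the partition $\Pi$. Let $g=\min\{1,60\beta_0,60\beta_1,60\beta_2\}$ and $\Gamma=\{x\in\Z^2:g(x)<1\}$. The set $\{g<1\}$ takes up the fraction $1-(19/20)^2<1/9$ of each triangle. For large $n$, counting lattice points gives the required inequalities.

The element $a=g(2p-1)$ lies in $\Bl_{\Z/3}$. Its positive and negative parts are $gp$ and $g(1-p)$. Represent it by real self-adjoint block operators. Let $E_-$, $G$ and $E_+$ be their spectral projections for $(-\infty,-\frac12)$, $[-\frac12,\frac12]$ and $(\frac12,\infty)$. The classes of these projections are products of $g(1-p)$, $1-a^2=1-g^2$ and $gp$, respectively, with elements of $\Al$. Hence, as $n\to\infty$,
$$\|PE_-\|\to0,\qquad\|(1-1_\Gamma)G\|\to0,\qquad\|(1-P)E_+\|\to0.$$

It follows that, for large $n$, the insulator $P_1=[GPG]\le G$ is defined, and $\|P-(E_++P_1)\|\to0$. Also $P'=[1_\Gamma P_11_\Gamma]$ is defined, and $\|P_1-P'\|\to0$. Since no block is contained in $\Gamma$, the projection $G$ is not the identity on any block. Lemmas \ref{lem-algebra} and \ref{lem-empty} give
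$$P\simeq E_++P_1\simeq P_1\simeq P'.$$
The same argument applies to $Q$, with the same $\Gamma$.
\end{proof}

\section{Main results}\label{results}

We call a projection {\it diagonal} if its range is spanned by standard basis vectors. A {\it Wannier basis} for an insulator $P$ is a real operator $V\colon\Hi_k\to\Hi_m$ such that $VV^*=P$ and $V^*V$ is a diagonal projection. The nonzero columns of $V$ form an orthonormal basis of $\Ran P$, with at most $k$ elements attached to each site. They are real valued in class AI and come in Kramers pairs in class AII. In (R) the basis is covariant, and the condition $\|V\|_1<\infty$ says that its mean spread is finite.

We begin with the obstruction.

\begin{proposition}\label{prop-necessary}
Let $V$ be a Wannier basis for an insulator $P$. Suppose that $V\in\Sm$ or, in {\rm(R)}, only that $\|V\|_1<\infty$. Then $\ind P=0$.
\end{proposition}

\begin{proof}
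Let $D=V^*V$. The operator $PuP$ on $\Ran P$ is equivalent, through $V$, to $V^*uV=Du+V^*[u,V]$ on $\Ran D$. Since $Du$ is unitary there, it suffices to show that $[u,V]$ is compact. For $V\in\Sm$ this is Proposition \ref{prop-index}.

Suppose that $\|V\|_1<\infty$ in (R), and fix $R$. The entries of $[u,V]$ with $|x-y|\le R$ form a compact operator. The remaining entries with $|x-y|\ge|y|/2$ form a Hilbert--Schmidt operator, because the expected sum of their squares is at most
$$4\sum_a\#\{y:|y|\le2|a|\}\,\Ex|V(a,0)|^2\le C\|V\|_1^2.$$
What is left maps the annulus $\{2^j\le|y|<2^{j+1}\}$ into its union with the two neighbouring annuli. On this annulus its squared Hilbert--Schmidt norm is at most
$$C4^{-j}\sum_{|y|<2^{j+1}}t_R(\theta_{-y}\omega),\qquad\text{where } t_R=\sum_{|a|>R}|a|^2|V(a,0)|^2.$$
By the pointwise ergodic theorem, the essential norm of $[u,V]$ is at most $C(\Ex\,t_R)^{1/2}$. This tends to $0$ as $R\to\infty$.
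\end{proof}

The linear combinations of Section \ref{gramians} show that there is no other obstruction.

\begin{theorem}\label{thm-wannier}
Let $P$ be an insulator on $\Hi_m$, in either setting and in any of the three classes. The following statements are equivalent:
\begin{enumerate}
\item $\ind P=0$.
\item $P$ has a Wannier basis $V\in\Sm$.
\end{enumerate}
In {\rm(R)} they are also equivalent to:
\begin{enumerate}
\item[(3)] $P$ has a Wannier basis with finite mean spread.
\end{enumerate}
In {\rm(2)} one can take $V\colon\Hi_{3m}\to\Hi_m$. If $P$ is supported on a set $\Gamma$, one can also take $V^*V$ supported on $\Gamma$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-necessary}, we only need to prove that (1) implies (2). Let $P$ be supported on $\Gamma$, where $\Gamma=\Z^2$ is allowed. Apply Proposition \ref{prop-three} with $Q=P$. Since $e_j\le p$, we can represent $e_j$ by real self-adjoint block operators supported on $\Gamma$. Their spectral projections $E_j$ for $(\frac12,\infty)$ represent $e_j$ as well. Put
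$$E=E_0\oplus E_1\oplus E_2,\qquad A=(E_0\;\;E_1\;\;E_2)\colon\Hi_{3m}\to\Hi_m.$$
For each $n$ these operators belong to $\Sm$. The relations $e_ipe_j=\delta_{ij}e_j$ and $\sum_je_j=p$ say that
$$\|A^*PA-E\|\to0\quad\text{and}\quad\|PAA^*P-P\|\to0.$$
Fix a large $n$. Proposition \ref{prop-gramian} gives a real $V_0\in\Sm$ with $V_0^*V_0=E$ and $V_0V_0^*=P$.

On a block $B$ of $\Pi_{\{j\}}$, the range of $E_j$ is a $\Theta$-invariant subspace of $\ell^2(B\cap\Gamma;\C^m)$. It is therefore the image, under a real isometry, of a $\Theta$-invariant coordinate subspace of $\ell^2(B\cap\Gamma;\C^m)$. This gives real block operators $W_j$ such that $W_jW_j^*=E_j$ and $W_j^*W_j$ is a diagonal projection supported on $\Gamma$. Take $V=V_0(W_0\oplus W_1\oplus W_2)$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm-class}
Let $P$ and $Q$ be insulators on $\Hi_m$, in either setting and in any of the three classes. Then $P\simeq Q$ if and only if $\ind P=\ind Q$. In particular, any two insulators of class {\rm AI} are homotopic.
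\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{prop-index}. Suppose that $\ind P=\ind Q$. By Proposition \ref{prop-thin} we may assume that $P$ and $Q$ are supported on a set $\Gamma$ with $0<\#(\Gamma\cap B)\le\#B/9$ for all blocks $B$ of a tame partition.

Since $1_\Gamma$ commutes with $u$, its index is zero. So $P\oplus(1_\Gamma-Q)$ is an insulator on $\Hi_{2m}$ of index zero. By Theorem \ref{thm-wannier} it equals $VV^*$, where $V\in\Sm$ is real and $D=V^*V$ is a diagonal projection on $\Hi_{6m}$ supported on $\Gamma$.

Let $W\in\Sm$ be a real partial isometry such that $W^*W$ is orthogonal to $WW^*$. Then these two projections are joined, below their sum, by the range projections of $\cos t\,W^*W+\sin t\,W$. We call this a rotation. On $\Hi_{9m}=\Hi_m\oplus\Hi_m\oplus\Hi_m\oplus\Hi_{6m}$ we have
\begin{align*}
P\oplus0\oplus0\oplus0&\simeq P\oplus1_\Gamma\oplus0\oplus0\\
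&\simeq P\oplus(1_\Gamma-Q)\oplus Q\oplus0\\
&\simeq0\oplus0\oplus Q\oplus D\\
&\simeq0\oplus0\oplus Q\oplus0\\
&\simeq Q\oplus0\oplus0\oplus0.
\end{align*}
The first and the fourth homotopies come from Lemma \ref{lem-empty}, with $G=1-1_\Gamma$. The other three are rotations. Every projection $R_t$ on this path is supported on $\Gamma$.

Since $9\,\#(\Gamma\cap B)\le\#B$, there is a real block operator $Y\colon\Hi_{9m}\to\Hi_m$ with $Y^*Y=1_\Gamma$ which equals $1_\Gamma$ on the first summand. Then $YR_tY^*$ is a continuous path of insulators on $\Hi_m$ from $P$ to $Q$.
\end{proof}

\begin{remark}
Let $H=H^*\in\Sm$ be real, and suppose that $P=1_{(-\infty,0)}(H)$ belongs to $\Sm$. All the operators $(1-t)H+t(1-2P)$, $0\le t\le1$, have the same Fermi projection. So Theorem \ref{thm-class} also classifies such Hamiltonians, up to deformations in which $H$ and $P$ vary continuously in $\Sm$. We do not claim that the intermediate Hamiltonians can be chosen of finite range, nor that an exponential rate of decay can be kept along the path.
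\end{remark}

\begin{example}
Let $H_\omega=H_0+V_\omega$. Here $H_0$ has finite range and commutes with the $S_a$, and the bounded potential $V_\omega$ has independent, identically distributed values with a bounded density. The shift action is free and ergodic. If the fractional moment condition for localization holds at the Fermi energy, then $\Ex|P(x,0)|$ decays exponentially \cite{AG98}. So $P$ is an insulator in the setting (R). By Theorem \ref{thm-class} its homotopy class in class A is determined by its Hall conductance. If $H_0$ has real entries, Theorem \ref{thm-wannier} gives a covariant, real valued and rapidly decaying Wannier basis. Nothing has to be known about the nature of the spectrum further below the Fermi energy.
\hfill$\blacksquare$
\end{example}

The last example shows that $\Sm$ is not covered by the theory of gapped systems, and that the disorder in (R) is needed.

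\begin{example}
Let $\Omega=\{0,1\}^{\Z^2}$ with the uniform product measure. For every maximal horizontal run of ones with endpoints $x\neq y$, take the vector $(\delta_x+\delta_y)/\sqrt2$. Let $P$ be the projection onto the closed span of these vectors. Then $\Ex|P(a,0)|^2\le2^{-|a|}$, so $P$ is an insulator. Almost surely it has entries equal to $\frac12$ arbitrarily far from the diagonal. Hence its distance to every operator of finite range is at least $\frac12$.

On the other hand, let $\Omega$ be a single point and $b=0$, so that the action is not free. Insulators are then smooth projection valued functions on the torus, and $\|P\|_0^2$ is their rank. So $0$ and $1$ have the same index but are not homotopic.
\hfill$\blacksquare$
\end{example}

\end{document}
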